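\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathrm{(B)}}
\newcommand{\Bs}{\mathrm{(B^\ast)}}
\renewcommand{\phi}{\varphi}

\title[A dichotomy for Ascoli locally convex spaces]{A dichotomy for Ascoli locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a quasi-complete locally convex space $E$ is Ascoli (for example, a $k$-space or a $k_\mathbb{R}$-space), then $E$ or its compact-open dual is unordered Baire-like. This follows from a dichotomy which holds for all Ascoli locally convex spaces and needs no countability assumption. We deduce a converse of the Banach--Dieudonn\'e theorem: a quasi-complete webbed space is Ascoli iff it is a Fr\'echet space or the compact-open dual of a Fr\'echet space. The same classification holds for quasi-complete spaces which are Lindel\"of $\Sigma$-spaces or have a bounded resolution. As applications we determine the Ascoli $(LM)$-spaces, the Ascoli direct sums of quasi-complete webbed spaces, and all Ascoli topologies compatible with the duality between a Fr\'echet space and its dual.
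\end{abstract}

\maketitle


\section{Introduction}


Locally convex spaces which occur in analysis are often not metrizable, and it is a classical problem to decide how much of their topology can be recovered from compact sets or convergent sequences (see \cite{KKL} and references therein). The weakest of the usual properties of this kind was isolated by Banakh and Gabriyelyan \cite{BG}. Let $\CC(X)$ be the space of continuous real-valued functions on a Tychonoff space $X$ with the compact-open topology. Then $X$ is {\em Ascoli} if all compact subsets of $\CC(X)$ are equicontinuous (the equivalence with the original definition is shown in \cite{Gab}). The Ascoli theorem and its extension by Noble \cite{Noble} give the last of the implications
\[
\mbox{metrizable} \;\Rightarrow\; \mbox{sequential} \;\Rightarrow\; \mbox{$k$-space} \;\Rightarrow\; \mbox{$k_\IR$-space} \;\Rightarrow\; \mbox{Ascoli}.
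\]

There are two classical sources of locally convex $k$-spaces. The first is the class of metrizable spaces. The second is the Banach--Dieudonn\'e theorem: if $F$ is a Fr\'echet space, then its dual $F'_c$ with the topology of compact convergence is a $k$-space. Spaces isomorphic to such an $F'_c$ are called {\em Brauner spaces}, after \cite{Brauner}. Examples are the Montel $(DF)$-spaces, in particular the direct sum $\phi$ of countably many lines. Outside these two classes, the known results are mostly negative.

\begin{theorem} \label{t:known}
{\rm (i) (\cite{Gab})} Uncountable direct sums of non-trivial locally convex spaces are not Ascoli. The weak topology of a Fr\'echet space is Ascoli only for the spaces $\IR^N$ with $N\leq\w$, and the weak${}^\ast$ dual of an infinite-dimensional Banach space is not Ascoli.

\smallskip
{\rm (ii) (\cite{GabLF})} The only Ascoli strict $(LF)$-spaces are $\phi$ and the Fr\'echet spaces. The space of distributions $\mathcal{D}'(\Omega)$ is not Ascoli.

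\smallskip
{\rm (iii) (\cite{KS})} An $(LM)$-space is sequential if and only if it is metrizable or a Montel $(DF)$-space.

\smallskip
{\rm (iv) (\cite{BZ})} A non-metrizable sequential topological group of countable $cs^\ast$-character has an open subgroup which is a submetrizable $k_\w$-space.
\end{theorem}

These results lead to a general question: Which locally convex spaces are Ascoli? Our main theorem gives a necessary condition for an arbitrary locally convex space. By a {\em disc} we mean a nonempty closed absolutely convex set.

\begin{theorem} \label{t:dichotomy}
Every Ascoli locally convex space $E$ has at least one of the following two properties:
\begin{enumerate}
\item[$\B$] if $\{A_n\}_{n\in\NN}$ are discs in $E$ and none of them is a neighborhood of zero, then some null sequence in $E$ has only finitely many terms in each $A_n$;
\item[$\Bs$] if $\{C_n\}_{n\in\NN}$ are subsets of $E$ and none of them is precompact, then some neighborhood of zero contains none of them.
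\end{enumerate}
\end{theorem}

Property $\B$ is a Baire type property of $E$, and $\Bs$ is the polar property of the dual. To make this precise, recall that $E$ is {\em $b$-Baire-like} if every increasing sequence of discs, such that each bounded set is absorbed by one of them, contains a neighborhood of zero. Following Todd and Saxon \cite{TS}, $E$ is {\em unordered Baire-like} if it is not a countable union of nowhere dense discs. Spaces of the first kind are quasibarrelled, and spaces of the second kind are barrelled.

\begin{corollary} \label{c:Baire}
Let $E$ be an Ascoli locally convex space.
\begin{enumerate}
\item[{\rm (i)}] If $E$ contains a bounded set which is not precompact, or an infinite-dimensional metrizable linear subspace, then $E$ has $\B$. In particular, it is $b$-Baire-like and carries its Mackey topology.
\item[{\rm (ii)}] If $E$ is quasi-complete, then $E$ or $E'_c$ is unordered Baire-like.
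\end{enumerate}
\end{corollary}

The $b$-Baire-like property was known for $\kappa$-Fr\'echet--Urysohn spaces \cite{GOR}, which form a proper subclass of the Ascoli spaces \cite{GabkFU}.

Under a weak countability condition the two alternatives become exactly the two classical sources, and we obtain a converse of the Banach--Dieudonn\'e theorem. Recall that De Wilde's class of webbed spaces contains the Fr\'echet spaces and their strong duals. It is stable under closed subspaces, continuous linear images, countable products and countable direct sums (see \cite[\S 35]{Kothe}), so it includes the usual spaces of distribution theory. The remaining notions are recalled in Section \ref{sec:network}.

\begin{theorem} \label{t:webbed}
Let $E$ be a quasi-complete locally convex space which is webbed, or is a Lindel\"of $\Sigma$-space, or has a bounded resolution. Then the following assertions are equivalent:
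\begin{enumerate}
\item[{\rm (i)}] $E$ is an Ascoli space;
\item[{\rm (ii)}] $E$ is a $k_\IR$-space;
\item[{\rm (iii)}] $E$ is a $k$-space;
\item[{\rm (iv)}] $E$ is a Fr\'echet space or a Brauner space.
\end{enumerate}
\end{theorem}

No separability is assumed here. We derive Theorem \ref{t:webbed} from a result which does not require completeness either. It uses the following version of a $cs^\ast$-network, in which scalar multiples are ignored.

\begin{definition} \label{d:network}
A family $\DD$ of subsets of a locally convex space $E$ is a {\em $b$-network} if, for every null sequence $\{x_n\}_{n\in\NN}$ and every neighborhood $V$ of zero, there is $D\in\DD$ such that $V$ absorbs $D$ and $D$ absorbs a subsequence of $\{x_n\}_{n\in\NN}$.
\end{definition}

The spaces in Theorem \ref{t:webbed} have countable $b$-networks. So do all spaces of countable $cs^\ast$-character, all $(DF)$-spaces, and all metrizable spaces in their weak topology (Proposition \ref{p:examples}). A set is {\em functionally bounded} if every continuous function is bounded on it, and a {\em $\mu$-space} is a space whose functionally bounded sets have compact closures.

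\begin{theorem} \label{t:network}
Let $E$ be an Ascoli locally convex space with a countable $b$-network. Then $E$ is metrizable or satisfies the following two conditions:
\begin{enumerate}
\item[{\rm (a)}] $E$ has a fundamental sequence of bounded sets, and all bounded subsets of $E$ are functionally bounded;
\item[{\rm (b)}] the strong dual $F:=E'_\beta$ is a Fr\'echet space, and the canonical map embeds $E$ into $F'_c$ as a dense subspace.
\end{enumerate}
A locally convex $\mu$-space with a countable $b$-network is Ascoli if and only if it is metrizable or a Brauner space.
\end{theorem}

The first application extends (iii) of Theorem \ref{t:known} from sequential spaces to Ascoli spaces.

\begin{corollary} \label{c:quasibarrelled}
A quasibarrelled space with a countable $b$-network (for example, an $(LM)$-space) is Ascoli if and only if it is metrizable or a Montel $(DF)$-space.
\end{corollary}

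In \cite{Gab} Gabriyelyan asked when a direct sum of non-trivial Ascoli locally convex spaces is Ascoli. He settled the case of uncountably many summands there, and the case of metrizable summands in \cite{GabLF}. We answer the question for all summands covered by the last assertion of Theorem \ref{t:network}.

\begin{corollary} \label{c:sums}
Let $E=\bigoplus_{i\in I}E_i$ be the locally convex direct sum of an infinite family of non-trivial spaces. If $E$ is Ascoli, then $I$ is countable and every $E_i$ has $\Bs$. If all the $E_i$ are $\mu$-spaces with countable $b$-networks, then $E$ is Ascoli if and only if $I$ is countable and every $E_i$ is a Brauner space.
\end{corollary}

The assertions of Theorem \ref{t:known}(i) on weak and weak${}^\ast$ topologies are extreme cases of the next result. It also covers the Mackey dual, whose topological properties were studied by Schl\"uchtermann and Wheeler \cite{SW}.

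\begin{corollary} \label{c:duals}
Let $X$ be a Fr\'echet space.
\begin{enumerate}
\item[{\rm (i)}] The strong dual $X'_\beta$ is Ascoli if and only if $X$ is a Banach space or a Montel space.
\item[{\rm (ii)}] A locally convex topology $\tau$ on $X'$ with $(X',\tau)'=X$ is Ascoli if and only if $(X',\tau)=X'_c$, or $X$ is a reflexive Banach space and $\tau$ is the norm topology. In particular, the Mackey dual of $X$ is Ascoli (or a $k$-space) if and only if $X$ is a reflexive Banach space or all weakly compact subsets of $X$ are compact.
\item[{\rm (iii)}] A locally convex topology $\tau$ on $X$ with $(X,\tau)'=X'$ is Ascoli if and only if it is the original topology, or $X$ is a reflexive Banach space and $\tau$ is the topology of uniform convergence on the norm compact subsets of $X'$.
\end{enumerate}
\end{corollary}

Our last application concerns function spaces. Its final assertion was proved for metrizable $X$ in \cite{GKP} and for paracompact $X$ in \cite{GGKZ}.

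\begin{corollary} \label{c:Ck}
Let $X$ be a $k_\IR$-space such that $\CC(X)$ is Ascoli. Then $\CC(X)$ is unordered Baire-like. In particular, $X$ is a $\mu$-space, and if $X$ is of point-countable type, then it is locally compact.
\end{corollary}

The proof of Theorem \ref{t:dichotomy} starts from an idea of Banakh \cite{Ban}, used also in \cite{BZ}: in a group, the sum of a metric fan and a sequential fan obstructs sequentiality. Compact-finite families were used as obstructions to the Ascoli property in \cite{GKP} and \cite{Fans}. In our setting, however, the failure of $\B$ need not be witnessed by countably many vectors or functionals, so there may be no sequential fan to work with. The new ingredient is Lemma \ref{l:Stone}. It replaces the sequential fan by countably many compact-finite families of arbitrary cardinality, obtained from a well-ordered chain of seminorms in the manner of Stone's proof that metric spaces are paracompact \cite{Stone}.

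The paper is organized as follows. Theorem \ref{t:dichotomy} and Corollary \ref{c:Baire} are proved in Section \ref{sec:dichotomy}. Section \ref{sec:network} is devoted to $b$-networks and contains the proofs of Theorems \ref{t:webbed} and \ref{t:network}. The remaining corollaries are proved in Section \ref{sec:applications}.


\section{A dichotomy for Ascoli spaces} \label{sec:dichotomy}


All topological spaces are Tychonoff, and all vector spaces are real. We put $\NN=\{1,2,\dots\}$ and $t^+=\max\{t,0\}$. Standard facts on locally convex spaces can be found in \cite{Jar,Kothe}. We use repeatedly that a disc which is not a neighborhood of zero is nowhere dense.

A family $\{g_i\}_{i\in I}$ of continuous functions on a space $X$ is called {\em compact-finite} if, for every compact $K\subseteq X$, only finitely many $g_i$ are not identically zero on $K$. We use the Ascoli property through the following form of the criterion from \cite{GKP}.

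\begin{lemma} \label{l:criterion}
Let $\{g_i\}_{i\in I}$ be a compact-finite family on an Ascoli space $X$, and let $z\in X$ be such that $g_i(z)=0$ for all $i\in I$. Then $z$ has a neighborhood on which $|g_i|<1$ for all $i\in I$.
\end{lemma}

\begin{proof}
Each neighborhood of zero in $\CC(X)$ contains all but finitely many $g_i$. Hence the set $\{g_i: i\in I\}\cup\{0\}$ is compact in $\CC(X)$, and so it is equicontinuous at $z$.
\end{proof}

The next lemma holds in every locally convex space.

\begin{lemma} \label{l:Stone}
Let $A$ be a disc in a locally convex space $E$ which is not a neighborhood of zero. Then there are a set $I=\bigcup_{m\in\NN}I_m$ and, for each $i\in I$, a continuous function $g_i:E\to[0,\infty)$ and a continuous seminorm $r_i$ on $E$ such that:
\begin{enumerate}
\item[{\rm (i)}] $r_i\leq 1$ on $A$, and $r_i(x)>1$ whenever $g_i(x)>0$;
\item[{\rm (ii)}] for every $m\in\NN$, the family $\{g_i\}_{i\in I_m}$ is compact-finite;
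\item[{\rm (iii)}] the open set $\bigcup_{i\in I}\{x: g_i(x)>0\}$ is dense in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP$ be the set of all continuous seminorms on $E$ which are bounded by $1$ on $A$. By the bipolar theorem, $A=\bigcap_{q\in\PP}\{x:q(x)\leq 1\}$. So there is a least cardinal $\kappa$ for which one can find $\{q_\alpha\}_{\alpha<\kappa}\subseteq\PP$ such that the disc
\[
A':=\bigcap_{\alpha<\kappa}\{x\in E: q_\alpha(x)\leq 1\}
\]
is not a neighborhood of zero. The cardinal $\kappa$ is infinite, and $E\setminus A'$ is dense in $E$. For $\alpha<\kappa$, put
\[
p_\alpha:=\sup_{\beta<\alpha}q_\beta \qquad (p_0:=0).
\]
By the minimality of $\kappa$, the set $\{x:p_\alpha(x)\leq 1\}$ is a neighborhood of zero. Hence $p_\alpha$ is a finite continuous seminorm, and $p_\alpha\in\PP$.

\smallskip
{\em Case 1. The cofinality of $\kappa$ is countable.} Take an increasing sequence $\{\alpha_m\}_{m\in\NN}$ cofinal in $\kappa$, and set
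\[
I_m:=\{m\},\quad r_m:=p_{\alpha_m},\quad g_m:=(r_m-1)^+.
\]
Then (i) and (ii) are clear, and the set in (iii) is $E\setminus A'$.

\smallskip
{\em Case 2. The cofinality of $\kappa$ is uncountable.} Set $I_m:=\kappa\times\{m\}$ and
\[
r_{\alpha,m}:=q_\alpha,\qquad g_{\alpha,m}:=(q_\alpha-1)^+\cdot\Big(1-\frac1m-p_\alpha\Big)^+ .
\]
Clearly, (i) holds. Suppose that (ii) fails for some $m$ and some compact set $K$. Then there are ordinals $\alpha_1<\alpha_2<\cdots<\kappa$ and points $x_j\in K$ with $g_{\alpha_j,m}(x_j)>0$. The ordinal $\gamma:=\sup_j\alpha_j$ is less than $\kappa$, so $p_\gamma$ is continuous. For $j<l$ we have
\[
q_{\alpha_j}(x_j)>1 \quad\mbox{ and }\quad q_{\alpha_j}(x_l)\leq p_{\alpha_l}(x_l)<1-\frac1m ,
\]
and therefore $p_\gamma(x_j-x_l)\geq q_{\alpha_j}(x_j-x_l)>1/m$. This contradicts the compactness of $K$.

To check (iii), take $x\in E\setminus A'$ and let $\alpha$ be the least ordinal with $q_\alpha(x)>1$. Then $p_\alpha(x)\leq 1$. If $t<1$ is sufficiently close to $1$, then $q_\alpha(tx)>1$ and $p_\alpha(tx)\leq t$, so $g_{\alpha,m}(tx)>0$ for all large $m$. Thus the closure of the set in (iii) contains the dense set $E\setminus A'$.
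\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dichotomy}]
Suppose that $E$ has neither $\B$ nor $\Bs$. Then there are:
\begin{itemize}
\item discs $A_1,A_2,\dots$, none of them a neighborhood of zero, such that every null sequence has infinitely many terms in some $A_j$;
\item non-precompact sets $C_1,C_2,\dots$ such that every neighborhood of zero contains some $C_n$.
\end{itemize}
We shall construct a compact-finite family which violates Lemma \ref{l:criterion} at zero.

\smallskip
{\em Step 1. Compact sets.} Put $D_n:=\bigcup_{j\leq n}nA_j$. These sets increase with $n$, and every compact set $K\subseteq E$ is contained in one of them. Indeed, otherwise choose $x_n\in K\setminus D_n$. Then $x_n/n\to 0$ and $x_n/n\notin A_j$ for all $n\geq j$, contrary to the choice of the discs $A_j$.

\smallskip
{\em Step 2. Functions associated with $D_n$.} Fix $n\in\NN$. For each $j\leq n$, apply Lemma \ref{l:Stone} to the disc $4nA_j$, and denote the resulting objects by $I^j=\bigcup_m I^j_m$, $g^j_i$ and $r^j_i$. Let $J_n:=I^1\times\cdots\times I^n$. For $\iota=(i_1,\dots,i_n)\in J_n$, define continuous functions
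\[
G_{n,\iota}:=\prod_{j\leq n}g^j_{i_j}\quad\mbox{ and }\quad \rho_{n,\iota}:=\min_{j\leq n}r^j_{i_j}.
\]
Let $\{J_{n,k}\}_{k\in\NN}$ be a list of all sets of the form $I^1_{m_1}\times\cdots\times I^n_{m_n}$ in which each of them occurs infinitely often. We claim that:
\begin{enumerate}
\item[(1)] $\rho_{n,\iota}\leq 1/4$ on $D_n$;
\item[(2)] for every $k$, the family $\{G_{n,\iota}\}_{\iota\in J_{n,k}}$ is compact-finite;
\item[(3)] the set $\bigcup_{\iota\in J_n}\{z:G_{n,\iota}(z)>0\}$ is dense in $E$;
\item[(4)] if $G_{n,\iota}(z)>0$ and $y\in E$, then $\rho_{n,\iota}(y+tz)>1/2$ for some $t\in\{1,\dots,n+1\}$.
\end{enumerate}
Properties (1) and (2) follow from (i) and (ii) of Lemma \ref{l:Stone}. The set in (3) is the intersection of $n$ dense open sets. To prove (4), fix $j\leq n$ and note that $r^j_{i_j}(z)>1$. By the triangle inequality, at most one integer $t$ satisfies $r^j_{i_j}(y+tz)\leq 1/2$. So at most $n$ values of $t$ are excluded in total.

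\smallskip
{\em Step 3. The family.} Since $C_n$ is not precompact, there are a continuous seminorm $q_n$ and points $y_{n,k}\in C_n$ ($k\in\NN$) such that
\begin{equation} \label{equ:separated}
q_n(y_{n,k}-y_{n,l})>3 \quad\mbox{ whenever } k\neq l.
\end{equation}
For $n,k\in\NN$, $\iota\in J_{n,k}$ and $t\in\{1,\dots,n+1\}$, define a continuous function on $E$ by
\[
f_{n,k,\iota,t}(x):=k\cdot G_{n,\iota}\Big(\frac{x-y_{n,k}}{t}\Big)\cdot\big(4\rho_{n,\iota}(x)-1\big)^+\cdot\big(1-q_n(x-y_{n,k})\big)^+ .
\]
By (1), this function vanishes on $D_n$, and in particular at zero.

The family of all these functions is compact-finite. Indeed, let $K\subseteq E$ be compact. By Step 1, the functions with sufficiently large $n$ vanish on $K$. For fixed $n$, (\ref{equ:separated}) shows that $K$ meets only finitely many of the sets $\{x:q_n(x-y_{n,k})<1\}$, so only finitely many $k$ matter. Finally, for fixed $n$, $k$ and $t$ the set $t^{-1}(K-y_{n,k})$ is compact, so by (2) only finitely many $\iota\in J_{n,k}$ matter.

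\smallskip
{\em Step 4. The contradiction.} Let $V$ be an absolutely convex open neighborhood of zero. Choose $n$ with $C_n\subseteq\frac12V$. By (3), there are $z\in E$ and $\iota\in J_n$ such that
\[
(n+1)z\in\tfrac12V,\qquad (n+1)\,q_n(z)<\tfrac12,\qquad G_{n,\iota}(z)>0 .
\]
The index $\iota$ belongs to $J_{n,k}$ for infinitely many $k$. Choose such a $k$ with $k\cdot G_{n,\iota}(z)\geq 2$. By (4), there is $t\in\{1,\dots,n+1\}$ such that the point $x:=y_{n,k}+tz$ satisfies $\rho_{n,\iota}(x)>1/2$. Then $x\in V$ and
\[
f_{n,k,\iota,t}(x)\geq 2\cdot 1\cdot\tfrac12=1 .
\]
As $V$ was arbitrary, Lemma \ref{l:criterion} shows that $E$ is not Ascoli.
\end{proof}

A bounded disc $B$ is a {\em Banach disc} if its linear span is complete in the norm given by the gauge of $B$. A space is {\em locally complete} if all its bounded discs are Banach discs. Compact discs are Banach discs, and quasi-complete spaces are locally complete. The Baire theorem, applied in the span of $B$, gives the following standard fact.

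\begin{lemma} \label{l:Banach-disc}
If a locally convex space is covered by countably many discs, then every Banach disc is absorbed by one of them.
\end{lemma}

\begin{lemma} \label{l:UBL}
Every locally complete space with property $\B$ is unordered Baire-like.
\end{lemma}

\begin{proof}
Suppose that the space is covered by nowhere dense discs $A_1,A_2,\dots$. Applying $\B$ to the discs $mA_n$ ($m,n\in\NN$), we obtain a null sequence which is absorbed by no $A_n$. This sequence lies in a Banach disc, contrary to Lemma \ref{l:Banach-disc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Baire}]
(i) If $C$ is bounded and not precompact, then the sets $C_n:=\frac1nC$ show that $\Bs$ fails. If $H$ is an infinite-dimensional metrizable subspace, then so does a countable base of neighborhoods of zero in $H$. Hence $E$ has $\B$. Given discs $A_n$ which are not neighborhoods of zero, property $\B$ applied to all the $mA_n$ yields a bounded set absorbed by no $A_n$. Thus $E$ is $b$-Baire-like. In particular, it is quasibarrelled and hence a Mackey space.

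(ii) By Theorem \ref{t:dichotomy} and Lemma \ref{l:UBL}, we may assume that $E$ has $\Bs$. Suppose that $E'_c$ is covered by nowhere dense discs $A_1,A_2,\dots$. Since $E$ is quasi-complete, the dual of $E'_c$ is $E$ by the Mackey--Arens theorem. Hence $A_n=C_n^\circ$, where $C_n:=A_n^\circ\subseteq E$. The disc $C_n$ is not precompact, since otherwise it would be compact and $A_n$ would be a neighborhood of zero. Applying $\Bs$ to the sets $\frac1mC_n$, we find a disc $V$ which is a neighborhood of zero in $E$ and absorbs no $C_n$. The polar $V^\circ$ is a compact disc in $E'_c$, so by Lemma \ref{l:Banach-disc} it is absorbed by some $A_n$. Taking polars, we see that $V$ absorbs $C_n$, a contradiction.
\end{proof}


\section{The Ascoli property for spaces with a countable $b$-network} \label{sec:network}


Let us recall some definitions. We order $\NN^\NN$ coordinatewise and denote by $\alpha|k$ the first $k$ terms of $\alpha\in\NN^\NN$. Let $E$ be a locally convex space.

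$\bullet$ A {\em bounded resolution} of $E$ is a cover $\{B_\alpha\}_{\alpha\in\NN^\NN}$ by bounded sets such that $B_\alpha\subseteq B_\beta$ whenever $\alpha\leq\beta$. It is {\em fundamental} if every bounded set is contained in some $B_\alpha$.

$\bullet$ $E$ is {\em webbed} if there are sets $W_s\subseteq E$, indexed by the finite sequences in $\NN$, such that $W_\emptyset=E$, $W_s=\bigcup_nW_{s^\frown n}$, and for every $\alpha\in\NN^\NN$ there are $\lambda_k>0$ such that $\sum_k\lambda_kx_k$ converges whenever $x_k\in W_{\alpha|k}$ for all $k$.

$\bullet$ $E$ is a {\em Lindel\"of $\Sigma$-space} if it has a cover $\mathcal{K}$ by compact sets and a countable family $\mathcal{N}$ such that, for every $K\in\mathcal{K}$ and every open $U\supseteq K$, some $N\in\mathcal{N}$ satisfies $K\subseteq N\subseteq U$. This class includes all cosmic spaces and all $K$-analytic spaces.

$\bullet$ $E$ has {\em countable $cs^\ast$-character} if there is a countable family $\mathcal{N}$ such that, for every null sequence and every neighborhood $V$ of zero, some member of $\mathcal{N}$ lies in $V$ and contains infinitely many terms of the sequence.

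\begin{proposition} \label{p:examples}
A locally convex space $E$ has a countable $b$-network in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $E$ has countable $cs^\ast$-character (for example, $E$ is an $(LM)$-space);
\item[{\rm (ii)}] $E$ has a fundamental bounded resolution (for example, $E$ has a fundamental sequence of bounded sets, or has the same bounded sets as a metrizable locally convex topology);
\item[{\rm (iii)}] $E$ is locally complete, and it is webbed, or is a Lindel\"of $\Sigma$-space, or has a bounded resolution.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A family witnessing countable $cs^\ast$-character is a $b$-network. An $(LM)$-space has a base $\{U_\alpha\}_{\alpha\in\NN^\NN}$ at zero which decreases with $\alpha$, and such a base implies countable $cs^\ast$-character, see \cite{GKL}.

(ii) Let $\{B_\alpha\}$ be any bounded resolution. For a finite sequence $s$, let $D_s$ be the union of all $B_\beta$ such that $\beta$ extends $s$. We claim that, for every $\alpha\in\NN^\NN$, each neighborhood $V$ of zero absorbs some $D_{\alpha|k}$. Otherwise there are $\beta_k\in\NN^\NN$ extending $\alpha|k$ and points $x_k\in B_{\beta_k}\setminus kV$. The coordinatewise supremum $\beta:=\sup_k\beta_k$ is finite, and the unbounded sequence $\{x_k\}$ lies in $B_\beta$, a contradiction. Since $B_\alpha\subseteq D_{\alpha|k}$, the sets $D_s$ form a $b$-network if the resolution is fundamental.

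As for the examples, a fundamental increasing sequence $\{B_n\}$ gives the resolution $\{B_{\alpha(1)}\}$, and a countable base $\{U_k\}$ of absolutely convex neighborhoods of zero gives the resolution $\{\bigcap_k\alpha(k)U_k\}$.

(iii) In each of the three cases there is a countable family $\DD$ with the following property: for every neighborhood $V$ of zero, the members of $\DD$ absorbed by $V$ cover $E$. For a bounded resolution, take the sets $D_s$ from (ii). For a Lindel\"of $\Sigma$-space, take $\mathcal{N}$, and note that every compact set lies in a multiple of the interior of $V$. For a web, take the sets $W_s$. Indeed, every point belongs to $\bigcap_kW_{\alpha|k}$ for some $\alpha$, and $\lambda_kW_{\alpha|k}\subseteq V$ for some $k$, because the terms of a convergent series tend to zero.

This property is preserved if we replace the nonempty members of $\DD$ by their closed absolutely convex hulls. Every null sequence lies in a Banach disc, so by Lemma \ref{l:Banach-disc} these hulls form a $b$-network.
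\end{proof}

\begin{proposition} \label{p:alternatives}
Let $E$ be a locally convex space with a countable $b$-network.
\begin{enumerate}
\item[{\rm (i)}] If $E$ has $\B$, then $E$ is metrizable.
\item[{\rm (ii)}] If $E$ has $\Bs$, then there are precompact discs $P_1\subseteq P_2\subseteq\cdots$ such that every bounded set is contained in some $P_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\DD$ be a countable $b$-network. Passing to closed absolutely convex hulls and adding positive rational multiples, we may assume that $\DD$ consists of discs and is closed under such multiples. Then, for every null sequence and every neighborhood $V$ of zero, some $D\in\DD$ is absorbed by $V$ and contains infinitely many terms of the sequence.

(i) By $\B$, there is a null sequence which has only finitely many terms in each member of $\DD$ that is not a neighborhood of zero. Given $V$, choose $D\in\DD$ as above for this sequence. Then $D$ is a neighborhood of zero, and a rational multiple of $D$ lies in $V$. Thus $\DD$ contains a base at zero.

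(ii) By $\Bs$, there is a neighborhood $V$ of zero which contains no non-precompact member of $\DD$. Then every member of $\DD$ absorbed by $V$ is precompact. Let $Q_1,Q_2,\dots$ be the precompact members of $\DD$. Every null sequence has infinitely many terms in some $Q_j$. Let $P_n$ be the closure of $n(Q_1+\cdots+Q_n)$; it is a precompact disc. If a bounded set $B$ is contained in no $P_n$, choose $x_n\in B\setminus P_n$. Then $x_n/n\to 0$ and $x_n/n\notin Q_j$ for all $n\geq j$, a contradiction.
\end{proof}

To identify the spaces in the second alternative we use the Ascoli property again.

\begin{proposition} \label{p:Brauner}
Let $E$ be an Ascoli locally convex space, and let $P_1\subseteq P_2\subseteq\cdots$ be precompact discs such that every bounded set is contained in some $P_n$. Then:
\begin{enumerate}
\item[{\rm (i)}] $F:=E'_\beta$ is a Fr\'echet space, a subset of $F$ is equicontinuous if and only if it is relatively compact, and $E$ is a dense subspace of $F'_c$;
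\item[{\rm (ii)}] every bounded subset of $E$ is functionally bounded;
\item[{\rm (iii)}] if $E$ is a $\mu$-space, then $E=F'_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The polars $P_n^\circ$ form a base at zero in $F$, so $F$ is metrizable. The inclusion $F\to\CC(E)$ is continuous. Since $E$ is Ascoli, every relatively compact subset of $F$ is equicontinuous. Conversely, let $V$ be a neighborhood of zero in $E$. On $V^\circ$ the weak${}^\ast$ topology coincides with the topology of precompact convergence, which is the topology of $F$. So $V^\circ$ is compact in $F$.

Every Cauchy sequence in $F$ has a subsequence $\{f_n\}$ such that $2^n(f_{n+1}-f_n)\to 0$ in $F$. This null sequence is equicontinuous, so there is a continuous seminorm $p$ on $E$ with $|f_{n+1}-f_n|\leq 2^{-n}p$ for all $n$. Therefore $\{f_n\}$ converges to a continuous functional, uniformly on bounded sets. Thus $F$ is complete.

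The topology of $E$ is that of uniform convergence on equicontinuous sets, that is, on compact subsets of $F$. So $E$ is a subspace of $F'_c$. It is dense because the dual of $F'_c$ is $F$, and $E$ separates the points of $F$.

(ii) Suppose that a continuous function $h$ is unbounded on some $P_n$. Omitting finitely many discs, we may assume that $h$ is unbounded on $P_1$. Then $P_1$ is not compact, so its linear span is infinite-dimensional. Choose $y_k\in P_1$ with $|h(y_k)|\to\infty$, and put
\[
O_k:=\{x\in E:|h(x)-h(y_k)|<1\}.
\]
Every compact set meets only finitely many $O_k$. Choose neighborhoods $V_k$ of zero such that $y_k+V_k\subseteq O_k$.

Fix $n\in\NN$. The gauge of $P_n$ is a norm on an infinite-dimensional space. By the Riesz lemma, there are vectors $u_{n,i}\in 4P_n$ ($i\in\NN$) such that $u_{n,i}-u_{n,l}\notin 2P_n$ whenever $i\neq l$. As $4P_n$ is precompact, for every $k$ there is a $k$-element set $I_{n,k}\subseteq\NN$ such that $u_{n,i}-u_{n,l}\in\frac1nV_k$ for all $i,l\in I_{n,k}$. For distinct $i,l\in I_{n,k}$, put
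\[
a_{n,k,i,l}:=\tfrac1n y_k+u_{n,i}-u_{n,l}.
\]
Since $\frac1ny_k\in P_n$, this point belongs to the open set $(\frac1nO_k)\setminus P_n$. Take a continuous function $g_{n,k,i,l}$ which equals $1$ at $a_{n,k,i,l}$ and vanishes outside this open set.

All these functions vanish at zero, and they form a compact-finite family. Indeed, a compact set $K$ lies in $P_n$ for all large $n$, for each $n$ the set $nK$ meets only finitely many $O_k$, and the sets $I_{n,k}$ are finite.

Let $V$ be an absolutely convex neighborhood of zero. Choose $n$ with $\frac1nP_1\subseteq\frac12V$, and cover $4P_n$ by finitely many, say $N$, translates of $\frac14V$. If $k>N$, then $u_{n,i}-u_{n,l}\in\frac12V$ for some distinct $i,l\in I_{n,k}$, and hence $a_{n,k,i,l}\in V$. This contradicts Lemma \ref{l:criterion}.

(iii) By (ii), the discs $P_n$ are compact. So the Mackey--Arens theorem gives $F'=E$, and (i) applies.
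\end{proof}

\begin{proof}[Proof of Theorem \ref{t:network}]
Let $E$ be Ascoli and not metrizable. By Proposition \ref{p:alternatives}(i), $E$ does not have $\B$, so it has $\Bs$ by Theorem \ref{t:dichotomy}. Now Propositions \ref{p:alternatives}(ii) and \ref{p:Brauner} give (a) and (b), and they show that $E$ is a Brauner space if it is a $\mu$-space. Conversely, metrizable spaces and Brauner spaces are $k$-spaces, and hence they are Ascoli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:webbed}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) were recalled in the introduction. Assume (i). By Proposition \ref{p:examples}(iii), $E$ has a countable $b$-network.

Every functionally bounded subset of $E$ is precompact. Indeed, suppose that $q$ is a continuous seminorm and $q(x_k-x_l)>3$ for $k\neq l$. Then the continuous function $\sum_kk\,(1-q(x-x_k))^+$ is unbounded on $\{x_k\}$. Since $E$ is quasi-complete, it follows that $E$ is a $\mu$-space. By Theorem \ref{t:network}, $E$ is metrizable or a Brauner space, and a quasi-complete metrizable space is a Fr\'echet space.
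\end{proof}

\begin{remark} \label{r:sharp}
Neither hypothesis of Theorem \ref{t:webbed} can be omitted. Let $\Gamma$ be uncountable. The complete space $\IR^\Gamma$ is a $k_\IR$-space by \cite{Nob}. The space $c_0(\Gamma)$ with the pointwise topology is webbed, being a continuous linear image of a Banach space, and it is Fr\'echet--Urysohn, being a subspace of a $\Sigma$-product of lines. Neither of these spaces is metrizable or a Brauner space.
\end{remark}

Both spaces in Remark \ref{r:sharp} contain an infinite-dimensional metrizable subspace, so they have $\B$. We do not know whether there is, in ZFC, a complete Ascoli locally convex space which is neither unordered Baire-like nor a Brauner space.


\section{Proofs of Corollaries \ref{c:quasibarrelled}--\ref{c:Ck}} \label{sec:applications}


\begin{proof}[Proof of Corollary \ref{c:quasibarrelled}]
A Montel $(DF)$-space is the strong dual of a Fr\'echet--Montel space, so it is a Brauner space. This proves the sufficiency.

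Conversely, let $E$ be Ascoli and not metrizable. As in the proof of Theorem \ref{t:network}, Proposition \ref{p:Brauner} applies to $E$. Since $E$ is quasibarrelled, the bounded subsets of $F=E'_\beta$ are equicontinuous and hence relatively compact. So $F$ is a Fr\'echet--Montel space, and therefore it is separable. A countable dense subset of $F$ generates a coarser metrizable topology on $E$. Consequently $E$ is Dieudonn\'e complete (see \cite[8.5.13]{Eng}), and hence it is a $\mu$-space. Thus $E=F'_c=F'_\beta$ is a Montel $(DF)$-space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sums}]
Let $E$ be Ascoli. By Theorem \ref{t:known}(i) the set $I$ is countable, so we may assume that $I=\NN$. The subspaces $E_1\oplus\cdots\oplus E_n$ are nowhere dense discs, and every null sequence lies in one of them. So $E$ does not have $\B$. By Theorem \ref{t:dichotomy} it has $\Bs$, and this property passes to the subspaces $E_i$.

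Assume in addition that every $E_i$ is a $\mu$-space with a countable $b$-network. Composition with the projection $E\to E_i$ maps compact subsets of $\CC(E_i)$ to compact subsets of $\CC(E)$, so $E_i$ is Ascoli. By Propositions \ref{p:alternatives}(ii) and \ref{p:Brauner}, $E_i$ is a Brauner space. Conversely, if $F_1,F_2,\dots$ are Fr\'echet spaces, then $\bigoplus_i(F_i)'_c=\big(\prod_iF_i\big)'_c$ is a Brauner space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:duals}]
Every space named in the sufficiency parts is a Fr\'echet space or a Brauner space, so only the necessity requires proof. All the spaces under consideration have countable $b$-networks by Proposition \ref{p:examples}(ii). Note also that if $X$ has a fundamental sequence of bounded sets, then $X$ is a Banach space by the Baire theorem. This happens, in particular, when $X'_\beta$ is metrizable.

(i) Assume that $X'_\beta$ is Ascoli and not metrizable. By Theorem \ref{t:network}, its bounded sets are functionally bounded and hence precompact. In particular, the equicontinuous subsets of $X'$ are strongly precompact. By Grothendieck's precompactness lemma (see \cite[\S 21.7]{Kothe}), the bounded subsets of $X$ are precompact. Thus $X$ is a Montel space.

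(ii) Since $X$ is barrelled, $(X',\tau)$ has the same bounded sets as $X'_\beta$, and its strong dual is $X$. Assume that $\tau$ is Ascoli. If $\tau$ is not metrizable, then $(X',\tau)=X'_c$ by Theorem \ref{t:network}(b). If $\tau$ is metrizable, then it is bornological, and hence it coincides with the strong topology. So $X$ is a Banach space, and $X''=(X',\tau)'=X$.

For the last assertion, note that the Mackey dual equals $X'_c$ if and only if all weakly compact discs in $X$ are compact. By Krein's theorem, this means that all weakly compact subsets of $X$ are compact.

(iii) Assume that $\tau$ is Ascoli. If $\tau$ is metrizable, then it is the Mackey topology, which is the original topology of $X$. Otherwise $(X,\tau)$ satisfies (a) and (b) of Theorem \ref{t:network}. By (a), $X$ is a Banach space whose closed unit ball is functionally bounded in $\tau$, and hence in the weak topology. By a theorem of Valdivia \cite{Val}, a functionally bounded subset of a Banach space in the weak topology is relatively weakly compact. So $X$ is reflexive. By (b), $\tau$ is the topology of uniform convergence on the norm compact subsets of $X'$.
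\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Ck}]
If all compact subsets of $X$ are finite, then $X$ is discrete and $\CC(X)=\IR^X$ is a Baire space. Assume that $X$ has an infinite compact subset $K$. The bounded set $\{f\in\CC(X):|f|\leq 1\}$ is not precompact, because restriction maps it onto the unit ball of the infinite-dimensional Banach space $C(K)$. So $\CC(X)$ has $\B$ by Corollary \ref{c:Baire}(i). Since $X$ is a $k_\IR$-space, $\CC(X)$ is complete, and Lemma \ref{l:UBL} shows that it is unordered Baire-like. In both cases $\CC(X)$ is barrelled, and therefore $X$ is a $\mu$-space by the Nachbin--Shirota theorem.

Finally, let $X$ be of point-countable type and let $x\in X$. Take a compact set containing $x$ which has a decreasing countable base $\{U_n\}_{n\in\NN}$ of open neighborhoods. The discs
\[
A_n:=\{f\in\CC(X): |f|\leq n \mbox{ on } U_n\}
\]
cover $\CC(X)$, so one of them is a neighborhood of zero. Such an $A_n$ contains all continuous functions which vanish on some compact set $L\subseteq X$. As $X$ is Tychonoff, this implies $U_n\subseteq L$. Thus $x$ has a compact neighborhood.
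\end{proof}


\end{document}
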